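\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{obs}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\heis}{\mathbb H}
\newcommand{\ci}{\mathbf C}
\newcommand{\per}[1]{\|\partial #1\|_{\heis}}

\begin{document}

\title[A short proof of the Bernstein theorem in $\heis^1$]{A short proof of the Bernstein theorem for intrinsic graphs in the first Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The purpose of this paper is to give a short proof of the {\it Bernstein theorem} of Barone Adesi, Serra Cassano and Vittone \cite{BASCV}: in the Heisenberg group $\heis^1$, an entire intrinsic graph of class $\ci^2$ which bounds a perimeter minimizer is a vertical plane (see Theorem \ref{bernstein}). We use only calculus and the basic theory of ordinary differential equations.

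Let us fix the notation. The group $\heis^1$ is $\R^3$ with the product
$$(x,y,t)\cdot(x',y',t')=(x+x',\,y+y',\,t+t'+2(yx'-xy')),$$
and its horizontal vector fields are $X_1=\partial_x+2y\partial_t$ and $X_2=\partial_y-2x\partial_t$. The {\it $\heis$-perimeter} of a measurable set $E$ in an open set $\Omega$ is
$$\per{E}(\Omega):=\sup\left\{\int_E(X_1\varphi_1+X_2\varphi_2)\,d\mathcal L^3:\ \varphi\in\ci^1_c(\Omega;\R^2),\ |\varphi|\le1\right\}.$$
We call $E$ a {\it minimizer} if $\per{E}(\Omega)\le\per{E'}(\Omega)$ whenever $\Omega$ is bounded and open, $E'$ is measurable and $E\Delta E'\Subset\Omega$. The {\it $X_1$-graph} and the {\it $X_1$-subgraph} of a function $\phi:\R^2\to\R$ are
\begin{equation}\label{graph}
S=\{x=\phi(y,t-2xy)\},\qquad E=\{x<\phi(y,t-2xy)\}.
\end{equation}
A {\it vertical plane} is a Euclidean plane parallel to the $t$-axis.

Danielli, Garofalo and Nhieu \cite{DGN} showed that an entire $X_1$-graph can be stationary for the perimeter without being a minimizer, so the first variation is not enough. The proof in \cite{BASCV} runs as follows. The characteristic curves of a stationary graph are parabolas, and a study of this family shows that its Jacobian $h=1+b\eta+a\eta^2/2$ satisfies either $a=b=0$ or $b^2<2a$. A commutator computation, a change of variables and a localization then turn the second variation into the Hardy type inequality
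\begin{equation}\label{hardy}
\int_\R h\,z'^2\,d\eta\ \ge\ (2a-b^2)\int_\R\frac{z^2}{h}\,d\eta\qquad\text{for all }z\in\ci^1_c(\R).
\end{equation}
Finally, following \cite{DGN}, one inserts truncations of $h^{-1/2}$ and evaluates the limits of both sides, which are incompatible with \eqref{hardy} when $b^2<2a$.

The theorem has since been extended in several directions (see \cite{SCV} for a survey). The strategy just described was carried over to Lipschitz functions in \cite{NSC} and to a Sobolev class in \cite{NGSCV}. Other classes of $\ci^2$ surfaces were treated in \cite{DGNP1}, \cite{DGNP2} and \cite{HRR}, and less regular surfaces in \cite{GaR} and \cite{GiR}, by means of second variation formulas for general surfaces. Young \cite{Y} settled the case of ruled minimizing graphs through piecewise ruled deformations and a classification of scaling limits. In $\heis^n$ the statement is false for $n\ge5$ by \cite{BASCV}, and for every $n\ge2$ by the recent preprint \cite{GV}. Here we keep the $\ci^2$ setting of \cite{BASCV}, and our concern is the proof.

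The point of our argument is that {\it the variation should be transported along the characteristics as a density}. Indeed, the area depends on the graph through Burgers' operator, whose linearization is the operator of the continuity equation. A transported density therefore annihilates the square term in the second variation, and the term that remains has the sign of $-a$. A plain cut-off gives $a\le0$. Then $h$ is concave and positive on $\R$, hence constant, and the theorem follows. The commutator computation, the dichotomy for $(a,b)$, inequality \eqref{hardy} and the evaluation of integrals all disappear.

Let us indicate what is borrowed. The variation formulas of section 2 and the parabolas of section 3 come from \cite{BASCV} (see also \cite[Remark 3.9]{MSCV}); we prove what we need of them. Test functions made of cut-offs and a negative power of the Jacobian go back to \cite{DGN} (see also \cite{DGNP2}), and division by the Jacobian itself is used in \cite[section 4]{NGSCV} to handle the first variation. Testing a stability inequality with cut-offs of a constant is classical for minimal surfaces (see \cite{FCS}). Our contribution is the form \eqref{key} of the stability inequality, to which this last device applies directly. We have not found this argument in the literature. As a by-product we obtain a sharp estimate for stable graphs over a strip (Proposition \ref{strip}).

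\section{First and second variation of the area}
We use on $\heis^1$ the coordinates $x$, $\xi:=(2xy-t)/4$, $\eta:=y$, in which
$$X_1=\partial_x,\qquad X_2=\partial_\eta+x\,\partial_\xi,\qquad d\mathcal L^3=4\,dx\,d\xi\,d\eta.$$
For $v\in\ci^1(\R^2_{\xi,\eta})$ we set
$$E_v:=\{x<v(\xi,\eta)\},\qquad L_v:=\partial_\eta+v\,\partial_\xi,\qquad f(p):=\sqrt{1+p^2}.$$
Thus the subgraph in \eqref{graph} is $E_u$, where
\begin{equation}\label{defu}
u(\xi,\eta):=\phi(\eta,-4\xi).
\end{equation}
By the divergence theorem $\int_{E_v}(X_1\varphi_1+X_2\varphi_2)\,d\mathcal L^3=4\int_{\R^2}(\varphi_1-\varphi_2L_vv)\,d\xi\,d\eta$, with $\varphi$ evaluated on the graph of $v$. Taking the supremum over $\varphi$ gives the well-known area formula
\begin{equation}\label{area}
\per{E_v}(\Omega)=4\int_{\{(\xi,\eta)\,:\,(v(\xi,\eta),\xi,\eta)\in\Omega\}}f(L_vv)\,d\xi\,d\eta.
\end{equation}

Now let $u\in\ci^2(\R^2)$ and $w:=L_uu\in\ci^1(\R^2)$. Given $\psi\in\ci^1_c(\R^2)$, put $u_s:=u+s\psi$ and
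$$g(s):=\int_{\operatorname{spt}\psi}f(L_{u_s}u_s)\,d\xi\,d\eta.$$
We say that $u$ is {\it stable} if $g'(0)=0$ and $g''(0)\ge0$ for every $\psi$. If $E_u$ is a minimizer, then $u$ is stable. Indeed, the sets $E_u\Delta E_{u_s}$ with $|s|\le1$ lie in a fixed compact set, so \eqref{area}, applied with a large ball $\Omega$, gives $g(s)\ge g(0)$.

Since
$$L_{u_s}u_s=w+s\,D\psi+\frac{s^2}{2}(\psi^2)_\xi,\qquad\text{where}\quad D\psi:=\psi_\eta+(u\psi)_\xi,$$
differentiating under the integral sign and integrating by parts we find
\begin{align}
g'(0)&=\int_{\R^2}f'(w)\,D\psi=-\int_{\R^2}f''(w)\,(L_uw)\,\psi,\label{var1}\\
g''(0)&=\int_{\R^2}\bigl[f''(w)(D\psi)^2+f'(w)(\psi^2)_\xi\bigr]=\int_{\R^2}f''(w)\bigl[(D\psi)^2-w_\xi\,\psi^2\bigr].\label{var2}
\end{align}
As $f''>0$, by \eqref{var1} a stable $u$ solves the {\it minimal surface equation}
\begin{equation}\label{MSE}
L_uw=0\qquad\text{in }\R^2.
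\end{equation}

\section{Characteristic curves of entire solutions}
The {\it characteristic curves} of $u$ are the solutions of $\dot\gamma(\eta)=u(\gamma(\eta),\eta)$.

\begin{lemma}\label{flow}
Let $u\in\ci^2(\R^2)$ solve \eqref{MSE} and set $A:=w(\cdot,0)$, $B:=u(\cdot,0)$. Then
$$F(c,\eta):=\Bigl(c+B(c)\eta+\tfrac12A(c)\eta^2,\ \eta\Bigr)$$
is a $\ci^2$ diffeomorphism of $\R^2$ onto $\R^2$, and
\begin{equation}\label{along}
u\circ F=B+A\eta,\qquad w\circ F=A.
\end{equation}
Its Jacobian determinant $J\in\ci^1(\R^2)$ satisfies
\begin{equation}\label{jac}
J=1+B'\eta+\tfrac12A'\eta^2>0,\qquad J_\eta=(u_\xi\circ F)\,J.
\end{equation}
\end{lemma}
\begin{proof}
Along a characteristic we have $\dot\gamma=u$, $\ddot\gamma=w$ and $\dddot\gamma=L_uw=0$. So $\gamma$ is a polynomial of degree at most two; it cannot blow up, and is thus defined on all of $\R$. The characteristic $\gamma(c,\cdot)$ with initial value $c$ is the first component of $F(c,\cdot)$, which gives \eqref{along}. Each point of the plane lies on exactly one characteristic, so $F$ is bijective. It is of class $\ci^2$ because the flow of a $\ci^2$ vector field is $\ci^2$.

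Differentiating $\gamma_\eta=u(\gamma,\eta)$ with respect to $c$ gives the linear equation in \eqref{jac} for $J=\gamma_c$. Since $J(c,0)=1$, it follows that $J>0$, and so $F$ is a diffeomorphism.
\end{proof}

\section{The Bernstein problem in $\heis^1$}

\subsection{Entire graphs}

\begin{theo}[Minimizing entire $X_1$-graphs are flat]\label{bernstein}
Let $\phi\in\ci^2(\R^2)$ and let $S,E$ be as in \eqref{graph}. Suppose that $E$ is a minimizer for the $\heis$-perimeter in $\heis^1$ or, more generally, that the function $u$ in \eqref{defu} is stable. Then there are constants $A,B\in\R$ such that $\phi(\eta,\tau)=A\eta+B$ on $\R^2$; that is, $S$ is the vertical plane $\{x=Ay+B\}$.
\end{theo}
\begin{proof}
By section 2, $u$ is stable and solves \eqref{MSE}. Let $A,B,F,J$ be as in Lemma \ref{flow}.

STEP 1. Given $\zeta\in\ci^1_c(\R^2)$, define $\psi\in\ci^1_c(\R^2)$ by $\psi\circ F=\zeta/J$. We differentiate $\zeta=J\,(\psi\circ F)$ in $\eta$, using \eqref{jac}, and $A=w\circ F$ in $c$. This gives
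$$\zeta_\eta=J\,\bigl((L_u\psi+u_\xi\psi)\circ F\bigr)=J\,(D\psi\circ F),\qquad A'=J\,(w_\xi\circ F).$$
Changing variables in \eqref{var2} we obtain
\begin{equation}\label{lagr}
0\le g''(0)=\int_{\R^2}f''(A)\left[\frac{\zeta_\eta^2}{J}-A'\,\frac{\zeta^2}{J^2}\right]dc\,d\eta.
\end{equation}
Take $\zeta=\alpha(c)\beta(\eta)$ with $\alpha,\beta\in\ci^1_c(\R)$. Since $\alpha$ is arbitrary, $f''>0$ and the integral in $\eta$ is continuous in $c$, we get
\begin{equation}\label{key}
A'(c)\int_\R\frac{\beta(\eta)^2}{J(c,\eta)^2}\,d\eta\ \le\ \int_\R\frac{\beta'(\eta)^2}{J(c,\eta)}\,d\eta\qquad\text{for all }c\in\R,\ \beta\in\ci^1_c(\R).
\end{equation}

STEP 2. Fix $c$. The polynomial $J(c,\cdot)$ is positive on $\R$, so it has a minimum $m>0$. Choose $\chi\in\ci^1_c(\R)$ equal to $1$ on $[-1,1]$ and take $\beta(\eta)=\chi(\eta/R)$ with $R\ge1$. The right hand side of \eqref{key} is at most $(mR)^{-1}\int_\R\chi'^2$, while the integral on the left is at least $\int_{-1}^1J^{-2}\,d\eta>0$. Letting $R\to\infty$ we find $A'(c)\le0$.

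By \eqref{jac}, $J(c,\cdot)$ is then concave and positive on $\R$, hence constant: $A'(c)=B'(c)=0$. Thus $A$ and $B$ are constant. Since $F$ is onto, \eqref{along} gives $u=A\eta+B$ on $\R^2$, which is our claim.
\end{proof}

\begin{obs}
Inequality \eqref{key} is equivalent to \eqref{hardy}: substitute $z=\beta/h$, with $h=J(c,\cdot)$, and integrate by parts. The function $h^{-1/2}$ used in \cite{BASCV} corresponds to $\beta=h^{1/2}$. For that choice both sides of \eqref{key} stay positive in the limit when $A'(c)>0$, and they have to be computed and compared. For $\beta=1$ one side vanishes.
\end{obs}

\subsection{Graphs over a strip}
The following quantitative version is not needed for Theorem \ref{bernstein}. On an open subset of $\R^2$, stability is defined by means of the functions $\psi$ supported in it.

\begin{prop}\label{strip}
If $u\in\ci^2(\R\times(-R,R))$ is stable, then
$$|u_\xi(\cdot,0)|\le\frac2R,\qquad|w_\xi(\cdot,0)|\le\frac2{R^2},$$
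and both constants are sharp.
\end{prop}
\begin{proof}
Lemma \ref{flow} and Step 1 hold, with the same proofs, for $\eta\in(-R,R)$. Fix $c$, write $a=A'(c)$, $b=B'(c)$, $J=J(c,\cdot)$, and let $0<r<R$. By approximation \eqref{key} holds for $\beta=\max\{r^2-\eta^2,0\}$. On $(-r,r)$ we have
$$\left(\frac{\beta'}{J}\right)'+a\,\frac{\beta}{J^2}=\frac{-2J+2\eta J'+a(r^2-\eta^2)}{J^2}=\frac{ar^2-2}{J^2}.$$
Multiplying by $\beta$ and integrating by parts, we see that \eqref{key} reads
$$(ar^2-2)\int_{-r}^r\frac{\beta}{J^2}\,d\eta\le0,$$
whence $aR^2\le2$. Since $J(\pm R)\ge0$, we get $0\le|b|R\le1+aR^2/2\le2$, which contains both estimates.

Equality holds in both for the solution $u=2\xi/(\eta+R)$ of \eqref{MSE}, whose graph lies in the plane $\{t=-2Rx\}$. This solution is stable. Indeed $J=\sigma^2/R^2$ with $\sigma:=\eta+R$, and $A'=2/R^2$, so that after an integration by parts the integral in \eqref{lagr} equals $R^2\int f''(A)\,(\zeta_\eta/\sigma-\zeta/\sigma^2)^2\,dc\,d\eta\ge0$.
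\end{proof}

When $B\equiv0$ and $R=1$, the bound $A'\le2$ is the threshold found by Young \cite[Theorem 1.1]{Y} for the minimality of graphical strips.

\end{document}
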